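# The One Dimensional Hydrogen Atom: Which Hamiltonian, and How Many Infinitely Bound States?

Claude

*Autonomous unpublished manuscript*

## Abstract

The one dimensional hydrogen atom admits a four-parameter family of self-adjoint Hamiltonians. We determine which of them are limits of arbitrary bounded attractive potentials, and how many levels fall to minus infinity on the way. Exactly the real Hamiltonians occur. The number of falling levels is at least one, its parity is fixed by the sign of the coupling across the origin, and there is no other restriction. In particular, simple Balmer levels with odd eigenfunctions require at least two infinitely bound states. We also find the necessary and sufficient condition for a lower bound on the potentials to force the impenetrable Dirichlet atom. For bounds $-c/x^2$ the threshold is Hardy's constant $c=1/4$. Finally, when a single level $E_0$ falls, the $m$-th doublet is asymptotically split by at least $1/(2m^3\sqrt{|E_0|})$. The usual even cut-offs attain this bound.

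## 1. Introduction

An electron on a line in the potential $-1/|x|$ raises three old questions. Are its levels degenerate? Does it have an infinitely bound ground state? Can it cross the origin?

Loudon [1] cut off the singularity and found Balmer doublets above a ground state whose energy diverges as the cut-off is removed. Andrews [2] argued that the origin is impenetrable. Palma and Raff [3] concluded instead that the spectrum is a simple Balmer series with odd eigenfunctions and that no infinitely bound state exists.

Fischer, Leschke and Müller [4], and later de Oliveira and Verri [5], described all self-adjoint realizations. Degeneracy, parity and penetrability depend on the realization. One must therefore ask which realizations approximate a nonsingular system.

Gesztesy [6] and Klaus [7] proved norm resolvent convergence of Loudon-type cut-offs to the Dirichlet operator; see also [8]. Golovaty [9] treated a class of scaled cores and obtained penetrable limits as well. Pérez-Obiol and Cheon [10] used matching conditions to reproduce a three-parameter family of connection conditions with three delta potentials, the middle one attractive or repulsive. Golovaty and Hryniv [11] counted the diverging eigenvalues of scaled $\delta'$-like potentials. The doublet splitting has been computed for particular cut-offs [1,12,13].

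These works prescribe the form of the core or bound it by a subcritical singularity. Here we assume only that the approximating potentials are nonpositive and converge away from the origin. We obtain four results.

1. A complete list of the possible limits, with the possible numbers of falling levels (Theorem 1).
2. A criterion for the Dirichlet limit that involves only the first excited level (Theorem 2).
3. A necessary and sufficient condition for a bound on the potentials to force that limit (Theorem 3).
4. A sharp inequality between the doublet splitting and the depth of the ground state (Theorem 4).

Some ingredients are borrowed. The three-well geometry of Appendix B goes back to Cheon and Shigehara [14], was made rigorous for $\delta'$ interactions in [15], and appears for the Coulomb problem in [10]. Tuning a well near a zero-energy resonance is classical [16]. The use of the Birman–Schwinger trace in Appendix C is in the spirit of [17].

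## 2. The one dimensional hydrogen atom

In units $\hbar^2/2m_e=e^2=1$, let
$$\dot H=-\frac{d^2}{dx^2}-\frac1{|x|}\qquad\text{on }C_0^\infty(\mathbb R\setminus\{0\}).$$
The half-line Dirichlet problem has the Balmer eigenvalues $\beta_m=-1/(4m^2)$, $m\ge1$. Its normalized eigenfunctions are
$$u_m(r)=(2m^5)^{-1/2}\,r\,e^{-r/2m}L^{(1)}_{m-1}(r/m),\qquad u_m'(0)^2=\frac1{2m^3}.\tag{1}$$

For $z=-1/(4\nu^2)$ with noninteger $\nu>0$, the equation $-y''-y/r=zy$ has a regular solution $\varphi=r+O(r^2)$ and a decaying Whittaker solution $f=\Gamma(1-\nu)\mathcal W_{\nu,1/2}(r/\nu)$. They satisfy $f\varphi'-f'\varphi=1$ and
$$f(0)=1,\qquad f'(r)=-\ln r+M(z)+o(1),\qquad M(z)=\ln\nu-\frac1{2\nu}-\frac{\Gamma'(1-\nu)}{\Gamma(1-\nu)}-2\gamma .\tag{2}$$
Both solutions are positive when $z<-1/4$. The function $M$ runs continuously from $-\infty$ to $+\infty$ on $(-\infty,-1/4)$, and again between any two consecutive Balmer energies.

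### Boundary conditions

For $\psi$ in the domain of $\dot H^*$, put $\psi_\pm(r)=\psi(\pm r)$. The limits
$$\psi^{[0]}_\pm=\psi_\pm(0),\qquad \psi^{[1]}_\pm=\lim_{r\downarrow0}\big(\psi_\pm'(r)+\psi_\pm(0)\ln r\big)$$
exist and form vectors $\psi^{[0]},\psi^{[1]}\in\mathbb C^2$. In an equivalent form of the classification in [4,5], the self-adjoint extensions $H$ of $\dot H$ are given by
$$\psi^{[0]}\in L,\qquad P_L\psi^{[1]}=A\psi^{[0]}.\tag{3}$$
Here $L\subset\mathbb C^2$ is a subspace, $P_L$ is its orthogonal projection, and $A$ is hermitian on $L$. We call $H$ *real* if it commutes with complex conjugation. The choice $L=\{0\}$ gives the Dirichlet operator $H_D$.

Write $f_\pm(x)=f(|x|)\,1_{\pm x>0}$. Solving (3) gives
$$(H-z)^{-1}=(H_D-z)^{-1}+\sum_{\sigma,\tau=\pm}K_{\sigma\tau}(z)\,f_\sigma\langle f_\tau,\cdot\rangle,\qquad K(z)=(A-M(z))^{-1}P_L .\tag{4}$$
For real $H$, define the **coupling sign** $s(H)$ as the sign of $K_{-+}(z)$ for large negative $z$. Explicitly,

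- $s=-\operatorname{sgn}A_{-+}$ if $L=\mathbb C^2$;
- $s=\operatorname{sgn}(e_-e_+)$ if $L$ is spanned by a real vector $e$;
- $s=0$ if $H=H_D$.

Thus $s(H)=0$ exactly when the two half-lines decouple. Conjugation by the multiplication operator $J=\operatorname{sgn}x$ reverses $s$.

By (3), each Balmer energy has multiplicity $2-\dim L$. The other negative eigenvalues are the solutions of $M(E)\in\operatorname{spec}A$. We shall use two consequences.

- Every extension other than $H_D$ has an eigenvalue below $-1/4$.
- An extension with a double negative eigenvalue is a direct sum of two identical half-line operators, since the boundary values of the two eigenfunctions determine (3).

This also locates the model of [3]. Its domain, Eq. (21) there with $\theta=0$, requires $\psi'$ to have equal finite limits at $0^\pm$. That forces $\psi^{[0]}=0$ and $\psi^{[1]}\in\mathbb C(-1,1)$, so the operator is symmetric but not self-adjoint. Its self-adjoint extensions are $H_D$ and the family $L=\mathbb C(1,1)$. That family consists of all extensions whose Balmer levels are simple with odd eigenfunctions. Each of its members also has a series of even levels.

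### Regularizations

A **regularization** is a sequence $H_n=-d^2/dx^2+V_n$ with real $V_n\in L^\infty(\mathbb R)$ such that
$$V_n\to-1/|x|\quad\text{uniformly on }|x|\ge a,\text{ for every }a>0 .$$
It is **attractive** if $V_n\le0$. No symmetry, scaling law or uniform bound near the origin is assumed.

Let $E_0(T)\le E_1(T)\le\dots$ be the min-max values of a semibounded operator $T$. For semibounded $T_n$ and $T$, we say that $T_n\to T$ **with index $k$** if

- the convergence holds in the norm resolvent sense;
- $E_j(T_n)\to-\infty$ for $j<k$, while $E_k(T_n)$ is bounded below.

The index counts the infinitely bound states. It has three elementary properties.

**(I1)** $E_{k+j}(T_n)\to E_j(T)$ for all $j\geq 0$. Indeed, for large negative $z$ and large $n$, the numbers $(E_{k+j}(T_n)-z)^{-1}$ are the top min-max values of resolvents that converge in norm.

**(I2)** Adding uniformly convergent bounded potentials preserves convergence and index.

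**(I3)** Suppose $S_j\to S$ with index $l$, and $T_{j,n}\to S_j$ with index $k$ for each $j$. Then $T_{j,n(j)}\to S$ with index $k+l$ if $n(j)$ grows fast enough. This follows from (I1).

Every attractive regularization satisfies
$$E_0(H_n)\to-\infty,\qquad \limsup E_1(H_n)\le-\tfrac14,\qquad \liminf\,\inf\operatorname{spec}_{\rm ess}H_n\ge0.\tag{5}$$
For the first statement, take a fixed test function equal to $1$ on $[-1,1]$ and use $\int_{-1}^1V_n\to-\infty$. For the second, take two test functions supported on opposite sides of the origin. The third follows from uniform convergence at infinity.

We also use Sturm's oscillation theorem [18]. For separated boundary conditions, the number of interior zeros of the solution at energy $z$ that obeys the condition at one end equals the dimension of the spectral subspace of $(-\infty,z)$. At an infinite end, the condition is square integrability.

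## 3. The self-adjoint extensions selected by attractive potentials

**Theorem 1.** *A self-adjoint extension $H$ of $\dot H$ is the limit with index $k$ of an attractive regularization if and only if*
$$H\text{ is real},\qquad k\ge1,\qquad(-1)^k\,s(H)\ge0 .\tag{6}$$
*When (6) holds, for any prescribed $c>1/4$ the regularization can be chosen with*
$$-\max\{c/x^2,\;1/|x|\}\le V_n(x)\le0.\tag{7}$$
*For regularizations of arbitrary sign, the criterion is (6) with $k\ge0$ in place of $k\ge1$.*

*Proof of necessity.* Reality passes to the limit. For attractive potentials, $k\ge1$ by (5).

Fix $z<\min\{-1/4,E_0(H)\}$ so negative that $K_{-+}(z)$ has sign $s(H)$. For large $n$, the point $z$ is in the resolvent set of $H_n$, with exactly $k$ eigenvalues below it. Let $y_\pm$ be real solutions of $-y''+V_ny=zy$ that are square integrable at $\pm\infty$.

The Dirichlet operators on $\pm x>1$ lie above $z$ for large $n$. We may therefore take $y_\pm>0$ on $\pm x\ge1$. Since $y_-$ has exactly $k$ zeros, its sign near $+\infty$ is $(-1)^k$.

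Put $w_n=y_-'y_+-y_-y_+'\ne0$. We have $(y_-/y_+)'=w_n/y_+^2$ and $\int^\infty y_+^{-2}=\infty$, so $w_n$ also has sign $(-1)^k$. Hence the Green function $y_-(x)y_+(x')/w_n$ has sign $(-1)^k$ for $x\le-1$ and $x'\ge1$. Test it against nonnegative functions supported in these regions and pass to the limit in (4). This gives $(-1)^kK_{-+}(z)\ge0$. ∎

Sufficiency is proved in Appendix B. The family $L=\mathbb C(1,1)$ has $s=+1$, so we obtain the following.

**Corollary.** *A Hamiltonian whose Balmer levels are simple with odd eigenfunctions is a limit of attractive regularizations with index $k$ exactly for $k=2,4,6,\dots$*

When only one level falls, the first excited level decides whether the limit is $H_D$.

**Theorem 2.** *Let $(H_n)$ be an attractive regularization.*

*(a) If $E_1(H_n)$ is bounded below, every subsequence has a further subsequence converging with index $1$ to a real extension of $\dot H$.*

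*(b) $H_n\to H_D$ with index $1$ if and only if $E_1(H_n)\to-1/4$. In that case $E_{2m-1}(H_n)$ and $E_{2m}(H_n)$ both tend to $\beta_m$, for every $m$.*

Part (a) is proved in Appendix A. For (b), suppose $E_1(H_n)\to-1/4$. By (I1), every subsequential limit has ground state energy $-1/4$, and so it equals $H_D$. The remaining assertions follow from (I1).

We next ask how deep the core may be before other limits appear. Let $W\ge1/r$ be measurable and locally bounded on $(0,1]$. Call an attractive regularization **$W$-bounded** if $V_n(x)\ge-W(|x|)$ for $0<|x|\le1$.

**Theorem 3.**

*(a) If $u''+Wu=0$ has a solution with no zeros near $r=0$, every $W$-bounded regularization converges to $H_D$ with index $1$.*

*(b) Otherwise, for every $E<-1/4$, some $W$-bounded regularization converges with index $1$ to an extension with ground state energy $E$.*

The case $\int_0^1 rW\,dr<\infty$ of (a) is essentially the setting of Klaus [7]. Part (a) goes beyond it and includes $W=1/(4r^2)$ near the origin. So under the bound (7), the only possible limit is $H_D$ when $c\le1/4$, whereas every pair $(H,k)$ in (6) occurs when $c>1/4$.

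*Proof of (a).* A Dirichlet condition at $0$ restricts the form domain by one dimension. By (5) and Theorem 2, it therefore suffices to show, for each $z<-1/4$, that both half-line Dirichlet operators are $\ge z$ for large $n$. We treat $r>0$.

Let $u>0$ solve $u''+Wu=0$ on $(0,b]$. It is concave, so $u(0^+)$ exists. Replacing $u$ by $u\int_0^ru^{-2}$ if necessary, we may assume $u(0^+)=0$. Then $0\le ru'\le u$ near $0$.

Let $\varphi_n$ solve $-\varphi_n''+V_n\varphi_n=z\varphi_n$ with $\varphi_n(0)=0$ and $\varphi_n'(0)>0$. The Wronskian $\varphi_n'u-\varphi_nu'$ vanishes at $0^+$. Its derivative $(V_n+W-z)\varphi_nu$ is nonnegative as long as $\varphi_n\ge0$. Hence $\varphi_n/u$ is positive and nondecreasing on $(0,b]$. After rescaling so that $\varphi_n(b)=u(b)$, we have $0<\varphi_n\le u$ there.

The differential equation now bounds the Cauchy data at $b$. Every subsequence thus has a further subsequence converging in $C^1_{\rm loc}(0,\infty)$ to a nonzero Coulomb solution that vanishes at $0$. This limit is a positive multiple of $\varphi$, so it is positive and grows exponentially.

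Choose $X>\max\{b,2/|z|\}$ with $\varphi'(X)>0$. For large $n$ in the subsequence, $\varphi_n>0$ on $(0,X]$, $\varphi_n'(X)>0$, and $V_n-z>0$ beyond $X$. So $\varphi_n$ has no zero in $(0,\infty)$. As the subsequence was arbitrary, this holds for all large $n$, and the oscillation theorem applies.

*Proof of (b).* By oscillation, for each $n$ there are $0<r_0<r_1<1/n$ and a solution with $u(r_0)=0$, $u(r_1)=1$, $u'(r_1)=0$ and $0\le u\le1$ on $[r_0,r_1]$. Consider
$$V^t=-|x|^{-1}1_{|x|>r_1}-t\,W(|x|)\,1_{r_0<|x|<r_1},\qquad0\le t\le1 .$$
At $t=0$, comparison with $H_D$ gives $E_1\ge-1/4$.

At $t=1$, use the test function equal to $u$ on $[r_0,r_1]$, to $1$ on $[r_1,1]$, to $2-r$ on $[1,2]$, and to $0$ elsewhere. Its energy is at most $1+\ln r_1$, and its squared norm is at most $2$. Together with its mirror image, it gives $E_1\le(1+\ln r_1)/2<E$ for large $n$.

By continuity, $E_1=E$ for some $t=t_n$. Now apply Theorem 2(a) and (I1). ∎

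## 4. The infinitely bound ground state and the degeneracy

A repulsive wall at the origin can produce degeneracy without any deep level. For attractive potentials the two phenomena are tied by a sharp inequality.

**Theorem 4.** *For every attractive regularization with $E_1(H_n)$ bounded below, and every $m\ge1$,*
$$\liminf_{n\to\infty}\sqrt{|E_0(H_n)|}\;\big(E_{2m}(H_n)-E_{2m-1}(H_n)\big)\ \ge\ \frac1{2m^3}.\tag{8}$$
*If the regularization is even and $W$-bounded with $\int_0^1rW\,dr<\infty$, the limit exists and equals $1/(2m^3)$.*

The equality case includes $-1/(|x|+\varepsilon)$, $-1/\sqrt{x^2+\varepsilon^2}$ and $-1/\max\{|x|,\varepsilon\}$. The proof uses the following estimate, established in Appendix C.

**Lemma 1.** *Let $U\le0$ be bounded with compact support, let $T=-d^2/dx^2+U$, and suppose*
$$E_0(T)=-\kappa_0^2<-\kappa^2<E_1(T),\qquad \kappa,\kappa_0>0 .$$
*Let $j_\pm$ be the solutions at energy $-\kappa^2$ equal to $e^{\mp\kappa x}$ near $\pm\infty$, and put $w=j_-'j_+-j_-j_+'$. Then*
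$$|w|\le2(\kappa_0-\kappa).\tag{9}$$
*If $\Sigma=\int|xU|\,dx\le1$, then also $|w|\ge2(1-\Sigma)(\kappa_0-\kappa-\kappa\Sigma)$.*

*Proof of Theorem 4.* Take a subsequence realizing the lower limit. By Theorem 2 we may assume that it converges with index $1$ to an extension $H$. Write
$$E=E_{2m-1}(H_n)=-\kappa_n^2,\qquad \tilde E=E_{2m}(H_n),\qquad \Delta=\tilde E-E .$$
If $E$ and $\tilde E$ have different limits, the left side of (8) is infinite.

Otherwise their common limit $\lambda=-\kappa^2$ is a double eigenvalue, so $H$ is a sum of two identical half-line operators. Let $u$ be the normalized half-line eigenfunction at $\lambda$, positive near $0$. Either $H=H_D$ and $u=u_m$, or $u(0)>0$ and $u'(0^+)=+\infty$ by (2).

Let $\psi,\tilde\psi$ be real normalized eigenfunctions of $H_n$ at $E,\tilde E$. The spectral projections near $\lambda$ converge in norm. Along a further subsequence, $\psi$ and $\tilde\psi$ therefore converge in $L^2$ to an orthonormal basis $\psi_\infty,\tilde\psi_\infty$ of the span of $u(|x|)1_{\pm x>0}$.

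**Removing the tail.** Fix $a>0$ so small that $u>0$ on $(0,a]$ and $u'(a)>0$. Put
$$Q_n=-V_n1_{|x|>a},\qquad Q=|x|^{-1}1_{|x|>a},\qquad T_n=H_n+Q_n .$$
By (I2), $T_n\to H+Q$ with index $1$. Continued past $a$ as a free solution at energy $\lambda$, the function $u$ stays positive and grows. Hence $\lambda<E_0(H+Q)$. For large $n$, both $E$ and $\tilde E$ then lie strictly between $E_0(T_n)$ and $E_1(T_n)$.

**An exact identity.** Let $R=(T_n-E)^{-1}$ and $\tilde R=(T_n-\tilde E)^{-1}$. Then $\psi=RQ_n\psi$ and $\tilde\psi=\tilde RQ_n\tilde\psi$. Insert these into $\langle Q_n\tilde\psi,J\psi\rangle=\langle\tilde\psi,JQ_n\psi\rangle$ and use $\tilde R-R=\Delta\tilde RR$. The result is
$$\langle Q_n\tilde\psi,(JR-RJ)Q_n\psi\rangle=\Delta\,\langle\tilde\psi,RJQ_n\psi\rangle .\tag{10}$$

For $x<-a$ and $x'>a$, the kernel of $R$ is $e^{-\kappa_n(|x|+|x'|)}/w_n$. Here $w_n$ is the Wronskian of Lemma 1 for $T_n$ at energy $E$. So the left side of (10) equals
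$$\frac2{w_n}\big(\tilde I_+I_--\tilde I_-I_+\big),\qquad I_\pm=\int_{\pm x>a}Q_n\psi\,e^{-\kappa_n|x|}dx,$$
where $\tilde I_\pm$ is defined in the same way with $\tilde\psi$.

The coefficient matrix of $\psi_\infty,\tilde\psi_\infty$ is orthogonal. Hence $|\tilde I_+I_--\tilde I_-I_+|\to C(a)^2$, where, using $u/r=-u''+\kappa^2u$,
$$C(a)=\int_a^\infty\frac{u}{r}\,e^{-\kappa r}dr=\big(u'(a)+\kappa u(a)\big)e^{-\kappa a}.$$

On the right side of (10), $R$ converges in norm to $(H+Q-\lambda)^{-1}$. This operator commutes with $J$ and maps $Q\psi_\infty$ to $\psi_\infty$. The scalar product therefore tends to $\omega=\langle\tilde\psi_\infty,J\psi_\infty\rangle$, and $|\omega|\le1$. We conclude that
$$\Delta\,|w_n|\,\big(|\omega|+o(1)\big)=2C(a)^2+o(1).\tag{11}$$

**The inequality.** Since $T_n\ge H_n$, estimate (9) gives $|w_n|\le2\sqrt{|E_0(H_n)|}$. By (11), the lower limit in (8) is at least $C(a)^2$. As $a\downarrow0$, this tends to $u_m'(0)^2=1/(2m^3)$ if $H=H_D$, and to $+\infty$ otherwise. This proves (8).

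**Equality.** For $y$ vanishing at $0$ we have $\int_0^bW|y|^2\le\int_0^brW\,dr\int_0^b|y'|^2$. Hence $\int_0^1 rW\,dr<\infty$ excludes oscillation, and $H_n\to H_D$ with index $1$ by Theorem 3. The eigenfunction $\psi$ is odd and $\tilde\psi$ is even, so $|\omega|=1$.

Take $a$ so small that $\Sigma_a=2\int_0^arW\,dr<1$. The difference $E_0(T_n)-E_0(H_n)$ is bounded, so the lower bound of Lemma 1 gives
$$|w_n|\ge2\big(1-\Sigma_a-o(1)\big)\sqrt{|E_0(H_n)|}.$$
Apply (11) along a subsequence realizing the upper limit. That limit is at most $C(a)^2/(1-\Sigma_a)$. Now let $a\downarrow0$. ∎

## 5. Conclusions

The Balmer energies and odd eigenfunctions of [3] are correct, but they do not exhaust the bound states of any self-adjoint Hamiltonian. The infinitely bound state is absent from every limiting operator, as stated there, yet no attractive approximation avoids it. Keeping the Balmer levels simple and odd requires a positive even number of such states.

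Impenetrability is forced by a bound on the core exactly when that bound is non-oscillatory. With a single falling level, the familiar even cut-offs give asymptotically the narrowest possible doublets for a given ground state energy. In Rydberg units, that width is $4m^{-3}|E_0|^{-1/2}$.

We have shown that the full list (6) is attained under every supercritical inverse-square bound. For a general oscillatory $W$ we claim only Theorem 3(b).

## Appendix A. Compactness

We prove Theorem 2(a).

**Lemma 2.** *Let $\kappa>0$. If $y\ge0$ is square integrable on a half-line and $y''\le\kappa^2y$ there, then $\|y\|_\infty\le\sqrt{2\kappa}\,\|y\|_2$.*

*Proof.* Take a right half-line and put $p=y'+\kappa y$, so that $p'\le\kappa p$. If $p(x_0)<0$, then $p(x)\le p(x_0)e^{\kappa(x-x_0)}$ for $x\ge x_0$. Since $(e^{\kappa x}y)'=e^{\kappa x}p$, the function $y$ would become negative. Hence $p\ge0$, and $y(t)\ge y(x)e^{-\kappa(t-x)}$ for $t\ge x$. Square and integrate over $t$. ∎

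**A uniform bound.** Fix $z=-\kappa^2\le\min\{-1/4,\inf_nE_1(H_n)\}-1$ and put $R_n=(H_n-z)^{-1}$. By (5), for large $n$ we have $\|R_n\|\le1$, and $E_1(H_n)$ is an eigenvalue whose eigenfunction has exactly one zero $x_n$.

Impose a Dirichlet condition at $x_n$. The resulting operator has lowest energy $E_1(H_n)$. Its resolvent $R_n^\circ$ at $z$ preserves positivity and has norm at most $1$.

For $g\ge0$, the function $y=R_n^\circ g$ satisfies $y''=(V_n+\kappa^2)y-g\le\kappa^2y$ on both sides of $x_n$. Since $|R_n^\circ g|\le R_n^\circ|g|$ for any $g$, Lemma 2 gives $\|R_n^\circ\|_{2\to\infty}\le\sqrt{2\kappa}$.

Each function $(R_n-R_n^\circ)g$ is continuous, square integrable, and solves the homogeneous equation on both sides of $x_n$. By the oscillation theorem it is a multiple of a positive function, so Lemma 2 applies again. Altogether,
$$\|R_n\|_{2\to\infty}\le3\sqrt{2\kappa}.\tag{A1}$$

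**Norm convergence.** Let $0\le\eta\le1$ be smooth, zero near $0$, and equal to $1$ for $|x|\ge a$. With $R_D=(H_D-z)^{-1}$,
$$\eta R_n=R_D\eta+CR_n-R_D\,\eta\,(V_n+|x|^{-1})R_n,$$
where $C$ is the closure of $-R_D(\eta''+2\eta'\,d/dx)$. The operator $C$ is compact, because $C^*$ maps $L^2$ boundedly into $H^1$ functions with a fixed compact support. Using (A1) on $(1-\eta)R_n$, we get
$$R_n=R_D\eta+CR_n+F_n,\qquad\limsup\|F_n\|\le6\sqrt{\kappa a}.\tag{A2}$$

Pass to a subsequence along which $R_n$ converges weakly to some $R$. For each $g$, the vectors $CR_ng$ converge in norm. Since $a$ is arbitrary, (A2) shows that $R_ng$ is Cauchy. So $R_n\to R$ strongly, and
$$\|C(R_n-R)\|=\|(R_n-R)C^*\|\to0 .$$
A second use of (A2) gives $\|R_n-R\|\to0$.

**The limit.** For $\psi\in C_0^\infty(\mathbb R\setminus\{0\})$, the identity $R_n(H_n-z)\psi=\psi$ yields $R(\dot H-z)\psi=\psi$. Thus the self-adjoint operator $R$ has dense range and is injective. Consequently $H=z+R^{-1}$ is a real self-adjoint extension of $\dot H$. The index is $1$ by (5) and the hypothesis. ∎

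## Appendix B. Construction of the regularizations

We prove sufficiency in Theorem 1. Fix $c>1/4$, and call a bounded potential *admissible* if it satisfies (7).

We treat $\dot H^q=-d^2/dx^2-q/|x|$ for $q=0$ and $q=1$ together. For $q=0$, formulas (3) and (4) and the definition of $s$ hold with the logarithms omitted and
$$z=-\kappa^2,\qquad\varphi=\kappa^{-1}\sinh\kappa r,\qquad f=e^{-\kappa r},\qquad M=-\kappa .$$
Write $D_g=-d^2/dx^2-g\delta$. It is an extension of $\dot H^0$ with $s=+1$.

**Lemma 3.** *Let $H$ be an extension of $\dot H^q$ with $L=\mathbb C^2$, real $A$, and $b=A_{-+}\ne0$. There are numbers $g_\varepsilon$ with the sign of $b$, and admissible potentials $V_\varepsilon$ vanishing near $0$ and equal to $-q/|x|$ for $|x|\ge\varepsilon$, such that $D_{g_\varepsilon}+V_\varepsilon\to H$ as $\varepsilon\downarrow0$. The index is $1$ if $b>0$ and $0$ if $b<0$.*

*Proof.* **A resonant well.** Choose $c'\in(1/4,c)$ and solve $v''+c'r^{-2}v=0$ with $v(1)=1$, $v'(1)=0$. This solution has a largest zero in $(0,1)$. Between that zero and $1$, the function $rv'-v$ changes sign, so it vanishes at some $\rho$.

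Put $U=c'r^{-2}1_{[\rho,1]}$ and continue $v$ linearly on $[0,\rho]$. Then $v''+Uv=0$, $v(0)=0$, $v>0$ on $(0,1]$, and $\theta:=v'(0)>0$.

**Tuning.** Fix $z<-1/4$ so negative that
$$d_\pm=\frac1{A_{\pm\pm}-b-M(z)}>0,\qquad d_-+d_+<\frac1{|b|}.$$
Set $y_\pm=\varphi+d_\pm f>0$. For $|x|<\varepsilon$, let
$$V_\varepsilon(x)=-(1+t_\pm)\,\varepsilon^{-2}U(|x|/\varepsilon),\qquad\pm x>0 .$$
On each half-line, let $y_{\pm,\varepsilon}$ and $f_{\pm,\varepsilon}$ be the solutions at energy $z$ for $V_\varepsilon$ that equal $y_\pm$ and $f$ for $r\ge\varepsilon$. We choose $t_\pm$ so that $y_{\pm,\varepsilon}(0)=0$.

To see that this is possible, let $F(t,\zeta,\xi)$ be the value at $0$ of the solution of $y''+((1+t)U+\zeta)y=0$ with $y(1)=1$, $y'(1)=\xi$. Then $F(0,0,0)=0$, and a Wronskian computation gives
$$\partial_tF(0,0,0)=-\theta^{-1}\int_0^1Uv^2\ne0 .$$
We must solve $F=0$ with $\zeta=\varepsilon^2z$ and $\xi=\varepsilon y_\pm'(\varepsilon)/y_\pm(\varepsilon)$. Both tend to zero, by (2). The implicit function theorem supplies $t_\pm\to0$. In particular, $V_\varepsilon$ is admissible for small $\varepsilon$.

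**The half-line operators.** By continuous dependence on the Cauchy data,
$$y_{\pm,\varepsilon}(\varepsilon\,\cdot)\to d_\pm v,\qquad f_{\pm,\varepsilon}(\varepsilon\,\cdot)\to v\qquad\text{in }C^1[0,1].\tag{B1}$$
So $y_{\pm,\varepsilon}>0$ on $(0,\infty)$, and its Wronskian with $f_{\pm,\varepsilon}$ equals $1$. The half-line Dirichlet operators therefore lie strictly above $z$. Their Green kernels are $y_{\pm,\varepsilon}(r_<)f_{\pm,\varepsilon}(r_>)$.

These kernels equal $y_\pm(r_<)f(r_>)$ when $r_<\ge\varepsilon$. By (B1), the difference has Hilbert–Schmidt norm $O(\varepsilon^{1/2})$. The direct sum $R_\varepsilon^\circ$ of the two resolvents thus converges in norm to
$$(H_D-z)^{-1}+\sum_\sigma d_\sigma f_\sigma\langle f_\sigma,\cdot\rangle .$$

**The central well.** The Wronskian at $0$ gives $f_{\pm,\varepsilon}(0)=1/y'_{\pm,\varepsilon}(0)$. Let $\chi$ be the function on $\mathbb R$ with halves $\chi_\pm=f_{\pm,\varepsilon}/f_{\pm,\varepsilon}(0)$. By (B1),
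$$\chi=\frac\theta\varepsilon\Big(\sum_\sigma d_\sigma f_\sigma+o(1)\Big)\ \text{in }L^2,\qquad\chi_\pm'(0)=\frac{\theta^2}{\varepsilon^2}\big(d_\pm+o(1)\big).$$
The jump condition $\psi'(0^+)-\psi'(0^-)=-g\psi(0)$ yields
$$(D_g+V_\varepsilon-z)^{-1}=R^\circ_\varepsilon-\frac{\chi\langle\chi,\cdot\rangle}{g+\chi_-'(0)+\chi_+'(0)} .\tag{B2}$$
Take $g=g_\varepsilon=\theta^2/(b\varepsilon^2)$. Then (B2) converges in norm to an operator of the form (4), with
$$K_{\sigma\tau}=d_\sigma\delta_{\sigma\tau}-\frac{d_\sigma d_\tau}{b^{-1}+d_-+d_+}.$$
The inverse of this matrix has entries $d_\sigma^{-1}\delta_{\sigma\tau}+b$, so it equals $A-M(z)$. The limit is therefore $H$.

If $b>0$, then $g_\varepsilon\to\infty$ and $V_\varepsilon\le0$, so $E_0\to-\infty$. Also $E_1\ge z$, by comparison with the Dirichlet operators. The index is $1$. If $b<0$, the denominator in (B2) is negative for small $\varepsilon$. The resolvent is then positive, and the index is $0$. ∎

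**Lemma 4.** *Every real extension $H$ of $\dot H^q$ with $(-1)^ks(H)\ge0$ is a limit with index $0$ of real extensions with $L=\mathbb C^2$ and $s=(-1)^k$.*

*Proof.* Fix a large negative $z$. Then $K(z)\ge0$ and $(-1)^kK_{-+}(z)\ge0$. Put
$$K_j=K(z)+\frac1j\begin{pmatrix}2&(-1)^k\\(-1)^k&2\end{pmatrix},\qquad A_j=K_j^{-1}+M(z).$$
The extensions defined by $A_j$ have $s=(-1)^k$. By (4), their resolvents at $z$ are positive and converge in norm to that of $H$. ∎

### Induction on the index

Call an extension of $\dot H^q$ *$k$-attainable* if it is a limit with index $k$ of operators whose potentials are admissible and equal $-q/|x|$ outside intervals shrinking to $\{0\}$. Let $(P_k)$ be the statement that $J^kD_gJ^k$ is $k$-attainable for every $g>0$.

For the base case, take
$$Y_n=-\operatorname{sgn}(g)\,|x|^{-1}\,1_{\{e^{-|g|/2}/n<|x|<1/n\}} .$$
Then $\int Y_n=-g$, and
$$\Big|\int Y_n|\psi|^2+g|\psi(0)|^2\Big|\le \mathrm{const}\cdot|g|\,n^{-1/2}\|\psi\|_{H^1}^2 .$$
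Hence $-d^2/dx^2+Y_n\to D_g$ with index $0$. For $g>0$ these potentials are admissible, which proves $(P_0)$.

Assume $(P_{k-1})$. Let $H$ be a real extension of $\dot H^q$ with $L=\mathbb C^2$ and $s(H)=(-1)^k$. Then $J^{k-1}HJ^{k-1}$ has $s=-1$, that is, $b>0$. Since $J$ commutes with potentials, Lemma 3 gives
$$J^{k-1}D_{g_\varepsilon}J^{k-1}+V_\varepsilon\to H\qquad\text{with index }1 .$$
For fixed $\varepsilon$, approximate the first term using $(P_{k-1})$. The approximating potentials are eventually supported where $V_\varepsilon$ vanishes, so the sums remain admissible. By (I2) and (I3), $H$ is $k$-attainable.

Lemma 4 and (I3) extend this to every real $H$ with $(-1)^ks(H)\ge0$. For $q=0$, this includes $J^kD_gJ^k$ and proves $(P_k)$. For $q=1$, it is the assertion of Theorem 1 for $k\ge1$.

Finally, let $k=0$ and drop the sign restriction on the potentials. Combine Lemma 3 for $b<0$ with the potentials $Y_n$ for $g<0$. By (I2), (I3) and Lemma 4, every real $H$ with $s(H)\ge0$ is a limit with index $0$. ∎

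## Appendix C. Proof of Lemma 1

Let $B(\kappa)$ be the Birman–Schwinger operator with kernel
$$|U(x)|^{1/2}\,\frac{e^{-\kappa|x-x'|}}{2\kappa}\,|U(x')|^{1/2}.$$
It is nonnegative and decreases with $\kappa$. Its trace is $N/(2\kappa)$, where $N=\int|U|$. Denote its eigenvalues by $\mu_0(\kappa)\ge\mu_1(\kappa)\ge\dots$

The Birman–Schwinger principle gives $\mu_0(\kappa_0)=1$ and $\mu_0(\kappa)>1>\mu_1(\kappa)$. The Jost–Pais formula on the line [19] states that $w=2\kappa\det(1-B(\kappa))$. Hence
$$|w|=2\kappa\big(\mu_0(\kappa)-1\big)\prod_{j\ge1}\big(1-\mu_j(\kappa)\big).\tag{C1}$$

Put $S=\sum_{j\ge1}\mu_j(\kappa)$. The trace at $\kappa$ gives $2\kappa(\mu_0(\kappa)-1)=N-2\kappa(1+S)$. The trace at $\kappa_0$, together with $\mu_j(\kappa_0)\le\mu_j(\kappa)$, gives $2\kappa_0\le N\le2\kappa_0(1+S)$. Therefore
$$2(\kappa_0-\kappa-\kappa S)\le2\kappa\big(\mu_0(\kappa)-1\big)\le2(\kappa_0-\kappa)(1+S).$$
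The product in (C1) lies between $1-S$ and $e^{-S}$. Since $(1+S)e^{-S}\le1$, inequality (9) follows.

For the lower bound, test $B(\kappa)$ with $|U|^{1/2}$ and use $e^{-\kappa|x-x'|}\ge1-\kappa|x|-\kappa|x'|$. This gives $\mu_0(\kappa)\ge N/(2\kappa)-\Sigma$, that is, $S\le\Sigma$. Inserting this in the two lower estimates completes the proof. ∎
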